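\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{A direct proof of the extended Ville's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The extended Ville's inequality of Wang and Ramdas bounds the probability that a $[0,\infty]$-valued, possibly nonintegrable supermartingale $M$ ever reaches a level $C$. We prove it in full generality from the definition of a supermartingale, in two displayed lines. The proof follows the shortfall $(C-M_n)^+$ on the paths that have not yet reached $C$, and observes that its expectation cannot decrease. The shortfall is zero when a path reaches $C$, so nothing has to be stopped. It is also bounded, so nonintegrability needs no separate treatment. The classical Ville's inequality is not used and follows as a consequence.
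\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Maximal inequalities for supermartingales are usually derived from optional stopping: one halts the process when it first reaches a level $C$, checks that the halted process is still a supermartingale, and applies Markov's inequality. For an integrable nonnegative supermartingale $M$, this gives the inequality of \citet{ville1939},
\begin{equation}\label{eqn:ville}
    \Pr[\exists n \ge 0,\ M_n \ge C] \le C^{-1}\Exp[M_0],
\end{equation}
on which much of the theory of sequential tests and confidence sequences rests.

Mixing likelihood ratios over an improper prior produces processes of infinite mean, for which \eqref{eqn:ville} says nothing. \citet{robbins1970} found that these mixtures nonetheless satisfy
\begin{equation}\label{eqn:ext-ville}
    \Pr[\exists n \ge m,\ M_n \ge C] \le C^{-1}\Exp[M_m \wedge C],
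\end{equation}
and \citet{lai1976} used the same technique. \citet[Theorem 4.1]{wang2025} established \eqref{eqn:ext-ville} for every supermartingale with values in $[0,\infty]$, and named it the \emph{extended Ville's inequality}. They show that $M\id_{\{M_m<C\}}$ is an integrable supermartingale from time $m$ on, and apply \eqref{eqn:ville} to it. The passage from single time steps to all times at once is thus left to \eqref{eqn:ville}.

Other routes are known. One can apply \eqref{eqn:ville} to $M \wedge C$, which is a supermartingale by Jensen's inequality \citep[Appendix A]{wang2025}. \citet[Section II-2]{neveu1975}, who already allows infinite values, obtains a conditional form of \eqref{eqn:ext-ville} by switching $M$ to the constant $C$ at the first passage time. Recent refinements of \eqref{eqn:ville} write the stopped process as a telescoping sum \citep{delapena2026,ming2026}. One can also run a backward induction on conditional crossing probabilities, in the tradition of \citet{snell1952} and \citet{dubins1965}. Each of these arguments has to account for two kinds of paths: those that have reached $C$ and those that have not.

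\paragraph{Contextualized contributions.}
We give a proof of \eqref{eqn:ext-ville} that accounts only for the second kind. We bound from below the probability of \emph{never} reaching $C$, and measure each path by its shortfall from $C$. A path that reaches $C$ has shortfall zero, so it can be discarded at no cost. What remains is one nondecreasing sequence of real numbers, and the truncated mean in \eqref{eqn:ext-ville} appears in its first term. The proof needs no stopping time, telescoping sum or horizon for a backward induction. It quotes no result of martingale theory, and all its integrands lie in $[0,C]$.

The contribution is this arrangement of the argument, and its ingredients have precedents. Comparing the first term of our sequence with a later one is a case of Doob's inequality for the minimum of a submartingale \citep[Chapter VII, Section 3]{doob1953}. For $M_0=1$, \citet{delapena2026} deduce an equivalent monotonicity statement from their exact form of \eqref{eqn:ville}, which they obtain by stopping and telescoping. We reverse the order and check the monotonicity directly. Restricting a positive part to its support is a device familiar from the proof of the maximal ergodic theorem by \citet{garsia1965}. We have not seen \eqref{eqn:ext-ville} proved in the form below, although for so elementary an argument we cannot exclude an earlier appearance.

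\paragraph{Paper outline.}
Section~\ref{sec:prelim} recalls the definition of the processes in question. Section~\ref{sec:evi} gives the proof, followed by remarks on what it uses. Section~\ref{sec:disc} compares it with the proofs above.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\Omega,\mathcal A,\Pr)$ is a probability space with a filtration $\{\cF_n\}_{n\ge0}$, and $0\cdot\infty=0$. Following \citet{wang2025}, the conditional expectation of a $[0,\infty]$-valued random variable $X$ is the increasing limit $\Exp[X|\cF_n]=\lim_{k\to\infty}\Exp[X\wedge k|\cF_n]$ of ordinary conditional expectations.

\begin{definition}[Extended nonnegative supermartingales]\label{def:ensm}
An adapted process $M=\{M_n\}_{n\ge0}$ with values in $[0,\infty]$ is an extended nonnegative supermartingale (ENSM) if $\Exp[M_{n+1}|\cF_n]\le M_n$ almost surely for every $n\ge0$.
\end{definition}

For $0<C<\infty$ and any integer $k\ge C$, the definition gives $\Exp[M_{n+1}\wedge C|\cF_n]\le\Exp[M_{n+1}\wedge k|\cF_n]\le M_n$ almost surely. Integrating over an event, we have
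\begin{equation}\label{eqn:one-step}
    \Exp[(M_{n+1}\wedge C)\id_A]\le\Exp[M_n\id_A]\qquad\text{for all }A\in\cF_n.
\end{equation}
This is the only form in which we use the supermartingale property.

\section{The extended Ville's inequality}\label{sec:evi}

\begin{theorem}[Extended Ville's inequality; \citealp{wang2025}]\label{thm:evi}
For every ENSM $M$, real number $C>0$ and integer $m\ge0$,
\[
    \Pr[\exists n\ge m,\ M_n\ge C]\le\Pr[M_m\ge C]+C^{-1}\Exp[M_m\id_{\{M_m<C\}}]=C^{-1}\Exp[M_m\wedge C].
\]
\end{theorem}

The equality on the right just splits $M_m\wedge C$ according to whether $M_m\ge C$, so only the inequality needs proof.

\begin{proof}
For $n\ge m$, let $D_n=C-(M_n\wedge C)\in[0,C]$ and $B_n=\{M_m<C,\dots,M_n<C\}\in\cF_n$. Then
\begin{equation}\label{eqn:monotone}
    \Exp[D_n\id_{B_n}]\le\Exp[D_{n+1}\id_{B_n}]=\Exp[D_{n+1}\id_{B_{n+1}}].
\end{equation}
The inequality is \eqref{eqn:one-step} with $A=B_n$, subtracted from $C\,\Pr[B_n]$, since $D_n=C-M_n$ on $B_n$. The equality holds because $D_{n+1}=0$ on $B_n\setminus B_{n+1}$. Likewise $D_m=0$ off $B_m$, so for every $n\ge m$,
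\begin{equation}\label{eqn:chain}
    C-\Exp[M_m\wedge C]=\Exp[D_m\id_{B_m}]\le\Exp[D_n\id_{B_n}]\le C\,\Pr[B_n].
\end{equation}
As $n\to\infty$, $\Pr[B_n]$ decreases to $1-\Pr[\exists n\ge m,\ M_n\ge C]$, which proves the theorem.
\end{proof}

We add three remarks, none of which is needed for the proof.

First, the classical inequality \eqref{eqn:ville} follows from $M_0\wedge C\le M_0$. Neveu's conditional form requires no new argument either. For $A\in\cF_m$, replacing $B_n$ by $A\cap B_n$ throughout turns \eqref{eqn:chain} into $C\,\Pr[A]-\Exp[(M_m\wedge C)\id_A]\le C\,\Pr[A\cap B_n]$. Since $A$ is arbitrary,
\[
    \Pr[\exists n\ge m,\ M_n\ge C\mid\cF_m]\le C^{-1}(M_m\wedge C)\quad\text{almost surely}.
\]
Both bounds also hold for the larger event $\{\sup_{n\ge m}M_n\ge C\}$: apply them at a level $C'<C$ and let $C'\uparrow C$.

Second, the proof invokes \eqref{eqn:one-step} on just one event per time step. It therefore establishes, word for word, a statement in which no filtration appears.

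\begin{proposition}[Filtration-free form]\label{prop:free}
Let $M_m,M_{m+1},\dots$ be $[0,\infty]$-valued random variables, let $0<C<\infty$, and put $B_n=\{M_m<C,\dots,M_n<C\}$. If
\begin{equation}\label{eqn:weak}
    \Exp[(M_{n+1}\wedge C)\id_{B_n}]\le\Exp[M_n\id_{B_n}]\qquad\text{for all }n\ge m,
\end{equation}
then \eqref{eqn:ext-ville} holds.
\end{proposition}

For instance, a \emph{demi-supermartingale} is an integrable process such that $\Exp[(M_{n+1}-M_n)\,g(M_0,\dots,M_n)]\le0$ for every nonnegative, coordinatewise nonincreasing $g$ for which the expectation is defined. The indicator $\id_{B_n}$ is such a function, a fact that \citet[Section 2]{ming2026} use to prove \eqref{eqn:ville} for nonnegative demi-supermartingales. These processes thus satisfy \eqref{eqn:weak}, and hence the truncated bound \eqref{eqn:ext-ville} as well.

Third, apart from linearity and monotonicity of the expectation, the proof uses three facts, each in one place. It uses \eqref{eqn:weak} for the inequality in \eqref{eqn:monotone}, nonnegativity for the last inequality in \eqref{eqn:chain}, and countable additivity for the limit. None of the three can be dropped.

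\begin{example}\normalfont
In each case below, $m=0$ and $M_0=0$, so the right side of \eqref{eqn:ext-ville} is zero.
\begin{itemize}
    \item The deterministic process $M_n=C\id_{\{n>j\}}$, with $j\ge0$ fixed, satisfies \eqref{eqn:weak} at every time except $n=j$. It reaches $C$ surely.
    \item Let $M_1=\pm C$ with equal probabilities and $M_n=M_1$ afterwards. This martingale satisfies \eqref{eqn:weak} but takes negative values. It reaches $C$ with probability $1/2$.
    \item Give $\Omega=\{1,2,\dots\}$ a finitely additive probability that vanishes on finite sets, and let $M_n(\omega)=C\id_{\{\omega\le n\}}$. Both sides of \eqref{eqn:weak} are zero, yet every path reaches $C$.
\end{itemize}
\end{example}

\section{Discussion and summary}\label{sec:disc}

We derived the extended Ville's inequality from the monotonicity of a single sequence of numbers. Table~\ref{tab:proofs} lists what each of the proofs from the introduction requires when it is written out from Definition~\ref{def:ensm}, with any appeal to \eqref{eqn:ville} replaced by its usual proof.

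\begin{table}[!ht]
\footnotesize
\centering
\begin{tabular}{L{3.3cm}L{3.9cm}L{6.1cm}}
\toprule
\emph{Method} & \emph{Paths that have reached $C$} & \emph{Steps besides the one-step inequality and the final limit}\\
\midrule
Restrict to $\{M_m<C\}$ \citep{wang2025} & Treated separately at time $m$; stopped at later times & Restricted process is an integrable supermartingale; optional stopping; Markov's inequality; add back $\Pr[M_m\ge C]$\\
\addlinespace
Cap at $C$ & Stopped & Jensen's inequality; optional stopping; Markov's inequality\\
\addlinespace
Switch to $C$ \citep{neveu1975} & Held at $C$ & Switched process is a supermartingale; Markov's inequality\\
\addlinespace
Telescope & Stopped & Restrict or cap; expand the stopped process as a sum; split its mean on the crossing event\\
\addlinespace
Backward induction & A separate case at each step & Fix a horizon; recursion for conditional crossing probabilities; tower property\\
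\addlinespace
Shortfall (Section~\ref{sec:evi}) & Discarded & $D_n=0$ when $M_n\ge C$, and $D_n\le C$\\
\bottomrule
\end{tabular}
\caption{Proofs of the extended Ville's inequality, written out from the definition.}
\label{tab:proofs}
\end{table}

The earlier proofs are themselves short, so the saving is a matter of a few steps. It is easiest to see against the closest of them, which follows the switched process $Y_n=M_n\id_{B_n}+C\id_{\Omega\setminus B_n}$. To compare $\Exp[Y_{n+1}]$ with $\Exp[Y_n]$, one distinguishes the paths that crossed earlier, those that cross at time $n+1$, and those still below $C$. Since $D_n\id_{B_n}=C-Y_n$, our proof tracks the same quantity, but measured downwards from $C$ instead of upwards from $0$. With this choice of origin the first group never enters and the second contributes zero, which leaves the single line \eqref{eqn:monotone}.

The sequence in \eqref{eqn:monotone} also has a statistical meaning. If $U$ is uniform on $(0,1)$ and independent of $M$, then $C^{-1}\Exp[D_n\id_{B_n}]=\Pr[B_n\cap\{M_n<UC\}]$. This is the acceptance probability of the randomized test of \citet{ramdas2023} when it is run from time $m$ to time $n$. The proof thus says that, for a supermartingale, waiting one more step can only make this test more likely to accept.

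\begin{thebibliography}{99}

\bibitem[de la Pe\~na et al.(2026)]{delapena2026}
V.~H. de la Pe\~na, M.~J. Klass, V.~K. de la Pe\~na, A.~Ly, L.~Neishloss, and F.~Lin.
The exact Ville identity with applications to e-values.
arXiv:2607.04620, 2026.

\bibitem[Doob(1953)]{doob1953}
J.~L. Doob.
\emph{Stochastic Processes}.
Wiley, 1953.

\bibitem[Dubins and Savage(1965)]{dubins1965}
L.~E. Dubins and L.~J. Savage.
\emph{How to Gamble If You Must: Inequalities for Stochastic Processes}.
McGraw-Hill, 1965.

\bibitem[Garsia(1965)]{garsia1965}
A.~M. Garsia.
A simple proof of E.~Hopf's maximal ergodic theorem.
\emph{Journal of Mathematics and Mechanics}, 14:381--382, 1965.

\bibitem[Lai(1976)]{lai1976}
T.~L. Lai.
On confidence sequences.
\emph{The Annals of Statistics}, 4(2):265--280, 1976.

\bibitem[Ming et al.(2026)]{ming2026}
J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang, and I.~Waudby-Smith.
Combining e-values using demi-supermartingales.
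arXiv:2603.10329, 2026.

\bibitem[Neveu(1975)]{neveu1975}
J.~Neveu.
\emph{Discrete-Parameter Martingales}.
North-Holland, 1975.

\bibitem[Ramdas and Manole(2023)]{ramdas2023}
A.~Ramdas and T.~Manole.
Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities.
arXiv:2304.02611, 2023.

\bibitem[Robbins(1970)]{robbins1970}
H.~Robbins.
Statistical methods related to the law of the iterated logarithm.
\emph{The Annals of Mathematical Statistics}, 41(5):1397--1409, 1970.

\bibitem[Snell(1952)]{snell1952}
J.~L. Snell.
Applications of martingale system theorems.
\emph{Transactions of the American Mathematical Society}, 73:293--312, 1952.

\bibitem[Ville(1939)]{ville1939}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, 1939.

\bibitem[Wang and Ramdas(2025)]{wang2025}
H.~Wang and A.~Ramdas.
The extended Ville's inequality for nonintegrable nonnegative supermartingales.
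\emph{Bernoulli}, 2025. arXiv:2304.01163.

\end{thebibliography}

\end{document}
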